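# THE RANGE OF VALIDITY OF THE HARMONIC BALANCE METHOD FOR SUBHARMONIC STATES OF LARGE ORDER IN DRIVEN PLANAR SYSTEMS

Claude

*Autonomous unpublished manuscript*

The harmonic balance approximation with frequency bound $N\omega$ is studied for subharmonics of order $m$ in a damped driven oscillator with a confining polynomial potential. No parameter of the oscillator is assumed small. The approximation is proved to be valid simultaneously for all orders $m\le\exp(cN^4)$. In this range, every real solution of the algebraic equations has an exponentially small residual, every sufficiently non-degenerate exact state is reproduced exactly once, and its stability is given by the signs of two finite determinants. The exponent 4 is sharp: a triple-well oscillator is presented in which uniformly hyperbolic states of all orders $m\ge\exp(CN^4)$ are missed for infinitely many $N$. When the abrupt truncation is replaced by a smooth one, the restriction on the order disappears.

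## 1. INTRODUCTION

The subject of this paper is the periodic response of the oscillator

$$Lu+f(u)=h,\qquad Lu=\ddot u+g\dot u,\quad f(u)=V'(u)=\sum_{n=1}^{P}\alpha_nu^n,\quad h=2F\cos\omega t,\tag{1.1}$$

where $g,F,\omega,\alpha_P>0$ and $P\ge3$ is odd. This class contains hardening Duffing's oscillator and oscillators with several wells.

Let $T=2\pi/\omega$. Lukomsky and Gandzha [1] proposed to find solutions of period $mT$, for arbitrary $m$, as real sums

$$u(t)=\sum_{n=-mN}^{mN}u_{n/m}\,e^{in\omega t/m}\tag{1.2}$$

with one frequency bound $K=N\omega$ for all orders. If $\Pi$ is the projection onto the frequencies $|\xi|\le K$, their equations read

$$Lu+\Pi f(u)=h.\tag{1.3}$$

They combined (1.3) with a truncated Floquet analysis and checked several cascades by numerical integration, but gave no error estimate. Since the orders in a cascade or in a chaotic set are unbounded, it is necessary to know which orders a given $N$ can serve.

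The convergence theory of the method goes back to Urabe [2] and Stokes [3]. A given non-degenerate periodic solution is the limit of harmonic balance solutions as $N\to\infty$, and an approximation with a sufficiently small residual lies near an exact solution. This approach was applied to subharmonics in [4] and developed further in [5, 6]. Extraneous solutions of the algebraic equations, detected by their large residuals, were studied in [7]. Convergence of truncated Floquet analysis was proved in [8], and explicit bounds for the Koopman–Hill method were obtained in [9]. These convergence results concern a fixed period. To the author's knowledge, the admissible growth of $m$ with $N$ has not been determined, even for approximations assumed to be near an exact solution.

It is determined here. In Section 2, *all* real solutions of (1.3) are shown to have exponentially small residuals when $\ln m\le cN^4$. In Section 3, they are matched with exact states and their stability is established. Both sections also treat a smooth truncation, for which $m$ is unrestricted. In Section 4, equation (1.3) is shown to fail for $\ln m\ge CN^4$. Section 5 contains concluding remarks.

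The exponent has a simple origin. The discarded harmonics are of size $e^{-cN}$, but the kernel of $\Pi$ decays only as $1/t$, so errors made at distant times interact. The phase of the response at the frequency $K$ depends on the mean stiffness $V''(u)$ through a term of order $gK^{-3}$. Changes of this phase along a solution can amplify the error by a factor $m^{c/N^3}$, which overtakes $e^{cN}$ when $\ln m$ is of order $N^4$.

Several tools are classical. They include the factorization of Toeplitz operators and the power singularities caused by jumps of their symbols [10], the theorem of M. Riesz [11], Ehrenpreis cut-off functions [12], spectral filtering [13], and the relation between index and stability [14]. The induction over time scales is modelled on the Campanato iteration of regularity theory.

## 2. THE HARMONIC BALANCE APPROXIMATION AT LARGE ORDERS

### 2.1. FORMULATION OF THE RESULT

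Consider real functions (1.2) satisfying

$$Lu+\Phi f(u)=h,\quad\text{that is,}\quad Lu+f(u)=h+r,\qquad r=(1-\Phi)f(u).\tag{2.1}$$

Here $\Phi$ multiplies the harmonic of frequency $\xi$ by a symbol $\hat\Phi(\xi)$. The truncation is called *sharp* if $\Phi=\Pi$. It is called *tapered* if $\hat\Phi(\xi)=\cos^2\vartheta(\xi/K)$, where $\vartheta$ is a fixed smooth even function equal to $0$ on $[-3/4,3/4]$ and to $\pi/2$ outside $(-1,1)$. The number of unknowns is the same in both cases.

The mean, the maximum norm, and the root-mean-square norm are denoted by $\langle\cdot\rangle$, $\|\cdot\|$, and $\|\cdot\|_2$. For an $mT$-periodic function $y$, let $\Gamma(y)\in[1,\infty]$ be the least constant such that

$$\|d\|_{C^1}\le\Gamma(y)\,\|Ld+f'(y)d\|\quad\text{for all }mT\text{-periodic }d.$$

Let $\Delta_+$ and $\Delta_-$ be the determinants of the map $d\mapsto Ld+\Phi(f'(u)d)$ on the frequencies $|\xi|\le K$ of the form $n\omega/m$ and $(n+\frac12)\omega/m$, respectively. They are real. For the sharp truncation, they belong to the two Floquet subsystems of [1] at zero characteristic frequency.

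**Theorem 1.** *There are positive constants $c,\nu,C,N_0$, depending only on equation (1.1) and on $\vartheta$, with the following property. Let $N\ge N_0$. Let $\ln m\le cN^4$ if the truncation is sharp, and let $m$ be arbitrary if it is tapered. Then:*

(i) *Every real solution of (2.1) satisfies $\|u\|_{C^1}\le C$ and $\|r\|\le e^{-2\nu N}$.*

(ii) *If $U$ is an $mT$-periodic solution of (1.1) with $\Gamma(U)\le e^{cN}$, then (2.1) has exactly one solution with $\|u-U\|_{C^1}\le c/\Gamma(U)$, and $\|u-U\|_{C^1}\le e^{-\nu N}$. The same holds with the roles of the exact and approximate solutions exchanged.*

(iii) *Suppose in addition that $\|d\|_2\le e^{cN}\|Ld+f'(U)d\|_2$ for all $2mT$-periodic $d$. Then $\Delta_\pm\ne0$. The state $U$ is asymptotically stable if both determinants are positive, has a Floquet multiplier greater than $1$ if $\Delta_+<0$, and has a multiplier less than $-1$ if $\Delta_-<0$.*

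Part (i) needs no assumption on the solution. For large $N$, the assumptions of (ii) and (iii) hold for all periodic states of a uniformly hyperbolic set at once, because their Green functions obey a common exponential bound.

### 2.2. AUXILIARY ESTIMATES

In the proofs, time is rescaled so that $T=1$ and $K=2\pi N$. The constants $c,C$ may change from line to line, but do not depend on $N$, $m$, or the solution. The number $K$ is always large. The *spectrum* of a periodic function is the set of frequencies present in it, and $Q=1-\Pi$.

A symbol $\varphi((\xi-\xi_0)/\lambda)$, with $\varphi$ in a bounded family of smooth compactly supported functions, defines a convolution whose kernel is bounded by

$$C_n\lambda(1+\lambda|t|)^{-n}\quad\text{for every }n.\tag{2.2}$$

This convolution is bounded in any norm in which a shift by $\tau$ costs at most a power of $1+\lambda|\tau|$. Consequently, in all norms used below, differentiation costs a factor $CK$ on the spectrum $|\xi|\le CK$. On the spectrum $cK\le|\xi|\le CK$, integration and $L^{-1}$ gain the factors $CK^{-1}$ and $CK^{-2}$.

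In Appendix A, a filter $J=J_0+J_1$ is constructed whose even symbol lies in $[0,1]$, equals $1$ for $|\xi|\le K/4$, and vanishes for $|\xi|\ge5K/8$. The kernel of $J_0$ is supported in $[-1,1]$ and satisfies (2.2) with $\lambda=K$. The kernel of $J_1$ satisfies the same bound multiplied by $\beta=e^{-\sigma K}$. Suppose that $y=y^a+y^b$ on $[t-2,t+2]$, where $y^a$ is analytic and bounded by $A$ in a complex neighbourhood of fixed width. Then

$$|(1-J_0)y(t)|\le C\beta\,(A+|y^b(t)|)+(k*|\dot y^b|)(t).\tag{2.3}$$

Here $k\ge0$ is supported in $[-1,1]$, $\int k\le C/K$, and $\sigma>0$ depends only on the width of the neighbourhood.

Put $p=1+1/P$, $p_0=\sqrt p$, and $\delta=\Lambda K^{-3}$, where $\Lambda$ is a large constant. For a time scale $R\ge1$, define

$$[y]=\sup_{|I|=R}\Big(\frac1R\int_I|y|^p\Big)^{1/p},\qquad \|y\|_*=\sup_{R\le\ell\le m}\Big(\frac\ell R\Big)^{\delta}\Big(\frac1\ell\int_{I_\ell}|y|^{p_0}\Big)^{1/p_0}.$$

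The second norm is used for $R\le m$, and $I_\ell$ is the interval of length $\ell$ with a given centre $t_0$. This norm is at most $2m^\delta$ times the largest $L^{p_0}$ mean over an interval of length $R$. A shift by $\tau$ increases it by a factor of at most $(1+2|\tau|)^{1/p_0}$. By (2.2),

$$\|y\|\le CK\sup_t\int_t^{t+1}|y|\le CKR\,[y]\quad\text{if the spectrum of }y\text{ lies in }[-PK,PK].\tag{2.4}$$

Appendix B contains the proofs of the inequality

$$[Qy]\le C[y]+C\delta^{-1}\sup_{t_0}\|y\|_*\tag{2.5}$$

and of the following estimate, from which the exponent 4 arises.

**Lemma.** *Let $q$ be real and $m$-periodic, with maximum and Lipschitz constant at most $A$. Let $z$ be real with spectrum in $K<|\xi|\le PK$, and suppose that $z=Qy_0$ and $\ddot z=Q(qz+y_1)$. If $\Lambda\ge\Lambda_0(A)$ and $K\ge\Lambda$, then*

$$\|z\|_*\le C\Lambda^{-1}K\,(\|y_0\|_*+\|y_1\|_*),\tag{2.6}$$

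*where $C$ depends only on $A$ and $P$.*

### 2.3. LOCAL COMPARISON WITH EXACT MOTION

Let $u$ solve (2.1), and put

$$w=(1-J)u,\quad s=(1-J)f(u),\quad\psi=\dot u+\tfrac g2u,\quad\psi_1=\dot w+\tfrac g2w,\quad E=1+\dot u^2+u^{P+1}.$$

Then $r=(1-\Phi)s$ and $Lw+s=r$. With $H(y)=\frac12\dot y^2+\frac g2y\dot y+\frac{g^2}4y^2$, direct differentiation gives

$$r\psi=\frac d{dt}\big(H(u)+V(u)\big)+\frac g2\big(\dot u^2+uf(u)\big)-h\psi,\qquad r\psi_1=\frac d{dt}H(w)+\frac g2\dot w^2+s\psi_1.\tag{2.7}$$

Both $H(u)+V(u)$ and the undifferentiated part of the first identity lie between $cE-C$ and $CE$. Taking $r=0$ shows that exact solutions exist for all real times and that exact periodic solutions are bounded in $C^1$ uniformly in $m$.

By Parseval's identity,

$$\langle r\psi\rangle=\langle r\psi_1\rangle=-\sum_\xi\frac{g\,\hat\Phi(\xi)(1-\hat\Phi(\xi))}{2(\xi^2+g^2)}\,|s_\xi|^2\le0.\tag{2.8}$$

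Hence $\langle E\rangle\le C$. This does not exclude large bursts within a long period, and these must be ruled out next.

Let $B$ be the union of the cells $[n,n+1]$ on which $\int E>M$, where the constant $M$ is fixed in Section 2.4. Put $r^\sharp(t)=\int_{t-2}^{t+2}|r|$.

Suppose that $\operatorname{dist}(t,B)\ge2$. Then $u$ is bounded on $[t-2,t+2]$, and $\dot u$ is bounded at some point of this interval. Let $U$ be the exact solution with the same data at that point. By Cauchy's existence theorem, $U$ is analytic and bounded in a fixed complex neighbourhood of the interval. The difference $u-U$ solves a linear equation with bounded coefficients and right-hand side $r$. Therefore, on the interval,

$$|u-U|+|\dot u-\dot U|\le Cr^\sharp(t),\qquad|\ddot u-\ddot U|\le Cr^\sharp(t)+|r|.\tag{2.9}$$

Apply (2.3) with $y^a=f(U)$. For $s_0=(1-J_0)f(u)$ this gives

$$|s_0(t)|\le C\min\{1,\ \beta+K^{-1}r^\sharp(t)\}\quad\text{if }\operatorname{dist}(t,B)\ge2.\tag{2.10}$$

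Consider the scales $R=2^nm\ge K$, $n\in\mathbb Z$, and define

$$X=[r],\qquad\eta=\sup_{|I|=R}\frac1R\int_{I\cap B}E,\qquad Y=X+\eta^{1/p}+\beta^{1/2}.$$

Until Section 2.6, it is assumed that either $R\ge m$ or $Y\le1$. In both cases, the means of $E$ over intervals of length $R$ are bounded. Since $|f(u)|^p\le CE$, it follows that $[J_1f(u)]\le C\beta$.

Near $B$, the integral of $|s_0|^p$ is controlled by that of $E$ over the neighbouring cells. Each cell outside $B$ contributes less than any cell of $B$. Together with (2.10), this yields

$$[s]\le C(\eta^{1/p}+K^{-1}X+\beta)\le CY.\tag{2.11}$$

### 2.4. THE LOCALIZED ENERGY BALANCE

Let $\chi(t)=R^{-1}\chi_0((t-t_0)/R)$, where

$$\chi_0(t)=\frac{\sin^2t}{t^2}+\frac{\sin^2(t+1)}{(t+1)^2}.$$

The function $\chi_0$ is comparable to $(1+t^2)^{-1}$, and the Fourier transform of $\chi$ vanishes for $|\xi|\ge2/R$.

Let $\tilde d$ be a mollification of $\max\{0,\operatorname{dist}(t,B)-3\}$ by a smooth kernel supported in $[-1,1]$. Put $\theta=(1+\varepsilon\tilde d)^{-4}$ and $W=\chi\theta$, with $\theta=0$ if $B$ is empty. Then $\theta=1$ within distance 2 of $B$. For $K\ge1/\varepsilon$,

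$$|\dot W|+|\ddot W|\le C\varepsilon W,\qquad\int W\le C_\varepsilon\int_B\chi\le C_\varepsilon M^{-1}\int WE.$$

The middle inequality follows from $\theta(t)\le C_\varepsilon\int_B(1+|t-\tau|)^{-4}d\tau$. If $\varepsilon$ is small and then $M$ is large, the first identity (2.7) gives

$$\int Wr\psi\ge c\int WE,\tag{2.12}$$

with $c$ independent of $\varepsilon$ and $M$.

By (2.2), with constants also independent of $\varepsilon$ and $M$,

$$\int\chi\,(H(w)+\psi_1^2)\le C\int\chi\dot w^2\le C\int\chi(1-\theta)\dot w^2+C\int WE.$$

Multiply the second identity (2.7) by $\chi(1-\theta)$, whose derivative is at most $C\varepsilon\chi$ in modulus. Write $s=s_0-J_1f(u)$ and use $|s_0\psi_1|\le\varepsilon\psi_1^2+s_0^2/\varepsilon$. Hölder's inequality with exponents $p$ and $P+1$ gives $\int\chi|\psi_1J_1f(u)|\le CK\beta$. For small $\varepsilon$, the damping term absorbs the errors containing $\chi(1-\theta)\dot w^2$, and

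$$\int\chi(1-\theta)r\psi_1\ge-\frac c2\int WE-\frac1\varepsilon\int\chi(1-\theta)s_0^2-CK\beta,\tag{2.13}$$

with $c$ as in (2.12). The constants $\varepsilon$ and $M$ are now fixed. By (2.10) and $p<2$, the last integral is at most $C(\beta+K^{-1}X^p)$.

The left-hand sides of (2.12) and (2.13) add up to $\int WrJ\psi+\int\chi r\psi_1$. The spectrum of $rJ\psi$ lies in $K/8\le|\xi|\le CK$. Two integrations by parts and Hölder's inequality therefore give

$$\Big|\int WrJ\psi\Big|\le CK^{-2}\int W|r||J\psi|\le CK^{-1}\int W(|r|^p+E).$$

Taking the supremum over $t_0$ leads to

$$\eta\le C\,(K^{-1}X^p+K\beta+\mathcal F),\qquad\mathcal F=\max\Big\{0,\ \sup_{t_0}\int\chi r\psi_1\Big\}.\tag{2.14}$$

The quantity $\mathcal F$ measures the energy supplied by the truncation. It satisfies

$$\mathcal F=0\quad(R\ge m),\qquad\mathcal F\le CKY^2\quad(R<m).\tag{2.15}$$

For $R\ge m$, only the mean of $r\psi_1$ contributes to the integral, and (2.8) applies.

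For $R<m$ and the sharp truncation, the spectra of $r$ and $\psi_1$ lie on opposite sides of $|\xi|=K$. Thus only frequencies within $2/R$ of $\pm K$ contribute. Both factors may be passed through a filter of type (2.2), with $\lambda=1/R$, that equals 1 on these frequencies. The filtered functions are bounded pointwise by $C[r]$ and $C[\psi_1]$. Since $Lw=r-s$, both bounds are at most $CY$.

For the tapered truncation, $r$ and $\psi_1$ are obtained from $s$ by convolutions of type (2.2) with $\lambda=K$. Moving such a convolution across $\chi$ produces an error of at most $CR^{-1}\int\chi s^2$. Symmetrizing as in (2.8), one obtains

$$\int\chi r\psi_1=-\int\chi(Zs)^2+O\Big(R^{-1}\int\chi s^2\Big),$$

where $Z$ has the smooth symbol $\sin\vartheta\cos\vartheta\,\sqrt{g/(2\xi^2+2g^2)}$. By (2.4), the error is at most $CR^{-1}\|s\|\,[s]\le CK[s]^2$. This proves (2.15).

### 2.5. THE LONG-RANGE PART OF THE RESIDUAL

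For the tapered truncation, $X\le C[s]$ by (2.2). For the sharp truncation with $R\ge m$, the same bound follows from the theorem of M. Riesz. It remains to treat the sharp truncation with $R<m$.

Call $t$ *regular* if $\operatorname{dist}(t,B)\ge2$ and $r^\sharp(t)\le1$. The other points occupy a fraction at most $CY^p$ of any interval of length $R$.

By (2.9), $u$ and $\dot u$ are bounded within distance 2 of a regular point. Hence there is an $m$-periodic function $q$, with bounded maximum and Lipschitz constant, that equals $f'(u)$ within distance 1 of every regular point. Put

$$y=\frac{d^2}{dt^2}f(u)-qr,\qquad y_1=(1-J)y=\ddot s-(1-J)(qr).$$

Then $r=Qs$ and $\ddot r=Q(qr+y_1)$. Moreover, $[y]\le CK^2$ and $[y_1]\le CK^2Y$.

Within distance 1 of a regular point, equation (2.1) gives

$$y=G(t,u,\dot u)\equiv f''(u)\dot u^2+f'(u)\big(h-g\dot u-f(u)\big).$$

Apply (2.3) with $y^a=G(t,U,\dot U)$, and use (2.9) and (2.10). At regular points,

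$$|s|+|y_1|\le C\big(\beta+K^{-1}r^\sharp+k*|r|\big)+|J_1f(u)|+|J_1y|.$$

By Hölder's inequality, the other points contribute at most $CK^2Y^{p/p_0}=CK^2Y^{p_0}$ to the $L^{p_0}$ mean of $|s|+|y_1|$ over an interval of length $R$. Therefore

$$\|s\|_*+\|y_1\|_*\le CK^{-1}\|r\|_*+CK^2m^\delta(Y^{p_0}+\beta),$$

with $C$ independent of $\Lambda$. By (2.6), the first term on the right is absorbed when $\Lambda$ is large. Inequality (2.5) now gives

$$X\le C[s]+CK^5m^\delta(Y^{p_0}+\beta).\tag{2.16}$$

### 2.6. ABSENCE OF EXTRANEOUS SOLUTIONS

Combine (2.11), (2.14), (2.15), and the bounds for $X$. For $R\ge m$, they give $Y\le C\beta^{1/2}$. For $R<m$, since $2/p\ge p_0$, they give

$$Y\le CK^5m^\delta\,(Y^{p_0}+\beta^{1/2})\quad\text{whenever }Y\le1.\tag{2.17}$$

The factor $m^\delta$ is absent for the tapered truncation. For the sharp one, $m^\delta=\exp(\Lambda K^{-3}\ln m)$. Thus, if the constant in the condition $\ln m\le cN^4$ is small, the coefficient in (2.17) is at most $\frac15\beta^{-(p_0-1)/4}$.

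Suppose that $Y(2R)\le\beta^{1/4}$. By the definition of $Y$, we have $Y(R)\le2\beta^{1/4}$, and (2.17) improves this to $Y(R)\le\beta^{1/4}$. The bound therefore descends from $R\ge m$ to the scale $K\le R<2K$.

At this scale, it forces $B$ to be empty, and (2.4) gives $\|r\|\le CK^2\beta^{1/4}$. All points are then regular, so $\|u\|_{C^1}\le C$. This proves part (i) with a fixed $\nu>0$. The constant $c$ of the theorem may still be decreased.

## 3. EXACT STATIONARY STATES AND THEIR STABILITY

### 3.1. THE CORRESPONDENCE BETWEEN EXACT AND APPROXIMATE SOLUTIONS

Given $u$, an exact solution $U=u+d$ is found as in [2, 3] from

$$Ld+f'(u)d=-r-\big(f(u+d)-f(u)-f'(u)d\big).$$

By part (i), this defines a contraction in the $C^1$ ball of radius $c/\Gamma(u)$, and $\|d\|_{C^1}\le2\Gamma(u)\|r\|\le e^{-\nu N}$.

Conversely, let $U$ be given, and write $\Gamma=\Gamma(U)$. Exact periodic solutions are uniformly bounded, so they are analytic and bounded in a common strip. The same is true of $u_0=JU$ and $q=f'(u_0)$. By (2.3), $\|u_0-U\|_{C^2}\le C\beta$, whence $\Gamma(u_0)\le2\Gamma$.

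Let $d=\Pi d$ be a real solution of $Ld+\Phi(qd)=y$, and put $z=(1-\Phi)(qd)$. Then $Ld+qd=y+z$ and

$$\frac{d^2}{dt^2}(qd)=qz+qy+G_1,\qquad G_1=(\ddot q-q^2)d+(2\dot q-gq)\dot d.$$

Near any $t$, split $d$ into the analytic solution of the homogeneous equation with the same data at $t$ and a remainder. The remainder satisfies (2.9) with $y+z$ in place of $r$. For $y_0=(1-J)(qd)$ and $y_1=(1-J)(qy+G_1)$, estimate (2.3) gives

$$|y_0|+|y_1|\le C\big(\beta\|d\|_{C^1}+\|y\|+K^{-1}z^\sharp+k*|z|\big).\tag{3.1}$$

For the sharp truncation, apply (2.6) with $R=1$, taking $\Lambda$ large enough for this use as well, and then apply (2.4). For the tapered truncation, use $\|z\|\le C\|y_0\|$. In either case,

$$\|z\|\le CK^2m^\delta\big(\beta\|d\|_{C^1}+\|y\|\big),$$

where $m^\delta$ is again omitted in the tapered case. Since $\|d\|_{C^1}\le2\Gamma\|y+z\|$, it follows for small $c$ that $\|d\|_{C^1}\le C\Gamma K^2m^\delta\|y\|$. In particular, the finite-dimensional map $d\mapsto Ld+\Phi(qd)$ is invertible.

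For $u=u_0+d$, equation (2.1) becomes

$$Ld+\Phi(qd)=-\Phi\big(Lu_0+f(u_0+d)-qd-h\big).$$

In the maximum norm, the sharp $\Phi$ has norm at most $C\ln(mK)\le CK^4$, and the tapered one has bounded norm. Put $\Gamma'=C\Gamma K^6m^\delta$. If $c$ is small, both $\Gamma'^2\beta$ and $\Gamma'e^{-\nu N}$ tend to zero. The equation is then a contraction in a ball of radius comparable to $1/\Gamma'$, and its solution satisfies $\|d\|_{C^1}\le C\Gamma'\beta$.

Finally, any solution of (2.1) with $\|u-U\|_{C^1}\le c/\Gamma$ obeys

$$\|u-U\|_{C^1}\le\Gamma\big(\|r\|+C\|u-U\|^2\big).$$

Hence $\|u-U\|_{C^1}\le2\Gamma\|r\|\le e^{-\nu N}$, and $u$ lies in the ball of uniqueness just found. This proves part (ii).

### 3.2. STABILITY ANALYSIS

Now let $q=f'(U)$. On functions satisfying $d(t+m)=\pm d(t)$, consider the operators

$$A_\tau d=Ld+\tau qd+(1-\tau)\big(Qd+\Phi(f'(u)d)\big),\qquad0\le\tau\le1.$$

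If $A_\tau d=0$, then $\|\dot d\|_2\le C\|d\|_2$ and $Ld+qd=z$, where

$$z=(1-\tau)\Big((1-\Phi)(qd)-Qd+\Phi\big((q-f'(u))d\big)\Big).$$

The splitting used for (3.1) gives the pointwise bound

$$|(1-J_0)(qd)|+|(1-J_0)d|\le C\beta(|d|+|\dot d|)+CK^{-1}z^\sharp.$$

Since $(1-\Phi)J=QJ=0$, it follows that $\|z\|_2\le C(\beta+e^{-\nu N})\|d\|_2$. The assumption of (iii) then forces $d=0$.

Thus the Fredholm determinant of $(L+1)^{-1}A_\tau$, which is real and continuous in $\tau$, never vanishes. At $\tau=0$, it equals $\Delta_\pm$ divided by the positive product $\prod_{|\xi|\le K}(1-\xi^2+ig\xi)$. At $\tau=1$, Hill's formula [15], applied after the substitution $d=e^{-gt/2}y$, gives the value

$$\det(I\mp\mathcal M)/\det(I\mp\mathcal M_1).$$

Here $\mathcal M$ and $\mathcal M_1$ are the monodromy matrices of $L+q$ and $L+1$. The denominator is positive because $L+1$ is stable. Therefore

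$$\operatorname{sign}\Delta_\pm=\operatorname{sign}\det(I\mp\mathcal M).$$

The product of the two multipliers is $e^{-gm}\in(0,1)$, so these signs give the three cases of part (iii). Theorem 1 is proved.

## 4. THE BREAKDOWN OF THE SHARP TRUNCATION

### 4.1. SUBHARMONICS ALTERNATING BETWEEN TWO HARMONIC STATES

**Theorem 2.** *Suppose that (1.1) has two hyperbolic $T$-periodic solutions $U^+$ and $U^-$ such that:*

(a) *they are joined in both directions by transverse heteroclinic solutions;*

(b) *their mean stiffnesses $\kappa^\pm=\langle f'(U^\pm)\rangle$ differ;*

(c) *their maximal strips of analyticity have different widths.*

*Then there are $\rho,C>0$ and infinitely many $N$ with the following property. For every $m\ge\exp(CN^4)$, equation (1.1) has a solution $U_m$ of least period $mT$ such that no solution of (1.3) satisfies $\|u-U_m\|_{C^1}\le\rho$. The solutions $U_m$ are uniformly hyperbolic.*

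An oscillator satisfying (a)–(c) is given in Section 4.4.

Label the states so that $\kappa^+<\kappa^-$, and let $x(t)$ be the distance from $t$ to $\frac m2\mathbb Z$. The two states and their connections form a hyperbolic set. The shadowing lemma [16] gives, for every large $m$, a solution $U_m$ of least period $m$ with

$$|U_m-U^\pm|+|\dot U_m-\dot U^\pm|\le Ce^{-cx(t)}\quad\text{for }0<\pm t<m/2.$$

The variational equations along these solutions have exponential dichotomies with common constants. Such dichotomies persist under small bounded changes of the coefficient [16]. Thus $L+q$ has a Green function bounded by $Ce^{-c|t-t'|}$ whenever $\|q-f'(U_m)\|$ is sufficiently small.

### 4.2. TWO HARMONIC APPROXIMATIONS WITH THE SAME HIGHEST HARMONIC

Put $\tau_N=\sum_{|n|>N}(|U^+_n|+|U^-_n|)$. There are infinitely many $N$ such that

$$|U_N^+-U_N^-|\ge e^{-CN},\qquad\tau_N\le C|U^+_N-U^-_N|.\tag{4.1}$$

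Indeed, let $b_n$ be the moduli of the harmonics of the state with the narrower strip, and write $\limsup b_n^{1/n}=e^{-\sigma_1}$. By (c), one can choose $0<\sigma'<\sigma_1<\sigma''$ so that the harmonics of the other state are $o(e^{-\sigma''n})$. Take any large $n_0$ with $b_{n_0}\ge e^{-\sigma''n_0}$, and let $N$ maximize $b_ne^{\sigma'n}$ over $n\ge n_0$. Then $b_N\ge e^{-\sigma''N}$ and $b_n\le b_Ne^{-\sigma'(n-N)}$ for $n\ge N$. This implies (4.1). Only such $N$ are used below.

Put $D=-K^2+igK$. For complex $|A|\le1$, consider (1.3) with $m=1$ and the additional force $2\operatorname{Re}(Ae^{iKt})$. Write its solution as $v=U+d$, where $U=U^\pm$. The equation becomes

$$d+(L+1)^{-1}\Pi\big(f(U+d)-f(U)-d\big)=-QU+2\operatorname{Re}\frac{Ae^{iKt}}{D+1}.$$

Work in the algebra of absolutely convergent Fourier series. The derivative of the left-hand side at $d=0$ converges in norm to the invertible operator $(L+1)^{-1}(L+f'(U))$. The inverse function theorem therefore applies uniformly in $N$.

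The function $2\operatorname{Re}(Ae^{iKt}/D)$ satisfies the equation up to $O(K^{-4}|A|+\tau_N)$, because the harmonics of $f'(U)$ decay exponentially. Hence it approximates a solution $d$, continuous in $A$, with the same accuracy. The balance of the $N$th harmonic, $Dd_N+(f(U+d)-f(U))_N=A$, now gives

$$v^\pm_N=U_N^\pm+\frac AD-\frac{\kappa^\pm A}{D^2}+O\big(K^{-6}|A|+K^{-2}\tau_N\big).$$

By (4.1), the condition $v_N^+=v_N^-$ takes the form

$$A=A_0+O\big(K^{-2}(|A|+|A_0|)\big),\qquad A_0=\frac{D^2(U_N^+-U^-_N)}{\kappa^+-\kappa^-}.$$

Brouwer's theorem provides a root with $|A-A_0|\le|A_0|/2$. For this root, $v^\pm\to U^\pm$ in $C^1$ as $N\to\infty$. The residuals $r^\pm=Lv^\pm+f(v^\pm)-h$ have no harmonics with $|n|<N$, and

$$v_N^+=v_N^-,\qquad r^+_N=r^-_N=A,\qquad|A|\ge e^{-CN}.\tag{4.2}$$

Let $\zeta$ be the $m$-periodic indicator of $(0,m/2)$ passed through a fixed filter whose smooth real even symbol is supported in $[-1,1]$ and equals 1 at zero. Put

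$$v=\zeta v^++(1-\zeta)v^-,\qquad r^*=\zeta r^++(1-\zeta)r^-.$$

By (4.2), the spectrum of $v$ lies in $|\xi|\le K$ and that of $r^*$ lies in $K\le|\xi|\le PK+1$. The harmonic of $r^*$ at the frequency $K$ equals $A$. Also, $Lv+f(v)-h-r^*=O((1+x)^{-2})$.

Suppose now that $u$ solves (1.3), that $\|u-U_m\|_{C^1}\le\rho$, and that $m\ge\exp(N^4)$. Below, only the constants $C_\rho$ depend on $\rho$, and $N$ is large in terms of $\rho$. The differences $d=u-v$ and $z=r-r^*$ satisfy

$$Ld+qd=z+y,\qquad\|q-f'(U_m)\|_{C^1}\le C\rho,\qquad|y|\le C_\rho(1+x)^{-2},\tag{4.3}$$

with $q$ real. To obtain this, take $q=\int_0^1f'(v+\tau d)\,d\tau$ where $x(t)$ exceeds a large constant depending on $\rho$. Change it smoothly to $f'(U_m)$ in the remaining zones, and include the resulting error in $y$. It follows from (4.3) that $\|(1-J)q\|\le C\rho/K$.

### 4.3. THE AMPLITUDES AT THE TRUNCATION FREQUENCY

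Put $\mu=K^{-3}$, $\lambda=K^{-5}$, and $\gamma=g(\kappa^--\kappa^+)/(4K^3)$. Introduce

$$\Psi(t)=\left(\frac{1+\varrho e^{2\pi it/m}}{1-\varrho e^{2\pi it/m}}\right)^{1-\gamma/\pi},\qquad\varrho=e^{-1/(\lambda m)},\qquad\|y\|_\Psi^2=\big\langle(1+|\Psi|)|y|^2\big\rangle.$$

A shift by $\tau$ changes the weight by a factor of at most $(1+2\pi\lambda|\tau|)^2$. Hence the Green operator of $L+q$ and all filters (2.2) of width at least $\lambda$ are bounded in this norm. Since $|\Psi|\le Cm^{1-\gamma/\pi}$, the error in (4.3) satisfies $\|y\|_\Psi\le C_\rho\epsilon_m$, where $\epsilon_m=m^{-\gamma/(2\pi)}$.

Write $y_1\approx y_2$ if

$$\|y_1-y_2\|_\Psi\le C\rho K^{-1}\|d\|_\Psi+C_\rho\epsilon_m.$$

The function $d$ is concentrated near the frequencies $\pm K$. To see this, put $d_1=L^{-1}z$ and $d_2=-L^{-1}(d_1Jq)$. Then $\|d_2\|_\Psi\le CK^{-2}\|d_1\|_\Psi$ and

$$(L+q)(d-d_1-d_2)=y-d_1(1-J)q-qd_2.$$

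Therefore $d\approx d_1$, and $Jd\approx0$ because $Jd_1=0$.

Next, fix a smooth real even function $\varphi$ equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Let $S$ have the symbol $1-\varphi((|\xi|-K)/\lambda)$ for $|\xi|\le K$ and zero elsewhere. A dyadic partition represents $S$ as a sum of $O(\ln K)$ filters of type (2.2). Since $Sz=0$,

$$S(1-J)d=L^{-1}S(1-J)(y-qd)\approx0.$$

Let $S_\mu$ and $S_\lambda$ have the symbols $\varphi((\xi-K)/\mu)$ and $\varphi((\xi-K)/\lambda)$. Define the slowly varying amplitudes

$$a=e^{-iKt}S_\mu d,\qquad a_1=e^{-iKt}S_\lambda d,\qquad b=e^{-iKt}S_\mu z.$$

The preceding estimates show that $d\approx2\operatorname{Re}(a_1e^{iKt})$. Hence $a\approx a_1$ and $\|d\|_\Psi\le3\|a\|_\Psi+C_\rho\epsilon_m$.

Apply $e^{-iKt}S_\mu$ to (4.3). The term $Ld$ gives $Da$ with an error $O(K\mu\|a\|_\Psi)$. The term $q\bar a_1e^{-iKt}$ contributes only through $(1-J)q$, so its contribution is $\approx0$. The term $qa_1e^{iKt}$ gives $\tilde qa_1$, where $\tilde q$ is $q$ filtered with the symbol $\varphi(\xi/\mu)$. The error in this last step is at most $C\mu^{-1}\|\dot a_1\|_\Psi\le CK^{-2}\|d\|_\Psi$. Consequently,

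$$\|b-(D+\tilde q)a\|_\Psi\le C\rho K^{-1}\|a\|_\Psi+C_\rho\epsilon_m.\tag{4.4}$$

The function $\tilde q$ is real. Where $x(t)\ge K^9$, it equals $\kappa^\pm+O(\rho)$ on the two halves of the period. Put $D_0=D+\frac12(\kappa^++\kappa^-)$, so that $\operatorname{Im}(1/D_0)=-gK^{-3}(1+o(1))$. For small $\rho$, and for $0<\pm t<m/2$ with $x(t)\ge K^9$,

$$\pm\arg\frac{D+\tilde q}{D_0}\in[\gamma,3\gamma],\qquad\pm\arg\Psi=\frac\pi2-\frac\gamma2+O(K^{-4}).$$

The argument of the product exceeds $\pi/2$ in modulus by at least $\gamma/3$. Thus, at these points,

$$\operatorname{Re}\Big((1-\Psi)\frac{D+\tilde q}{D_0}\Big)\ge cK^{-3}(1+|\Psi|).\tag{4.5}$$

The functions $b$ and $\bar a$ contain only non-negative frequencies, and $1-\Psi$ contains only positive ones. Hence $\langle b\bar a(1-\Psi)\rangle=0$. Divide this identity by $D_0$ and take the real part. Use (4.4) and (4.5), together with $|a|\le C$ in the zones $x<K^9$. The result is

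$$0\ge(c-C\rho)K^{-3}\|a\|_\Psi^2-C_\rho\epsilon_m\|a\|_\Psi-CK^9\epsilon_m^2.$$

Fix $\rho$ so that $C\rho<c/2$. Then $\|a\|_\Psi\le C_\rho K^6\epsilon_m$. Since $\langle b\rangle=-A$, relations (4.2) and (4.4) give

$$e^{-CN}\le|A|\le\|b\|_\Psi\le C_\rho K^8m^{-\gamma/(2\pi)}.$$

As $\gamma$ is a positive multiple of $N^{-3}$, this is impossible when $\ln m$ exceeds a sufficiently large multiple of $N^4$. Theorem 2 is proved.

### 4.4. A DRIVEN TRIPLE-WELL OSCILLATOR

Return to the original time variable and take

$$V(u)=u^2(u-1)^2(u+\varepsilon)(u-2),\qquad g=\hat gF,$$

where $\varepsilon>0$ is a small absolute constant. The points $0$ and $1$ are maxima of equal height, with $V''(0)=-4\varepsilon$ and $V''(1)=-2(1+\varepsilon)$. At $F=0$, they are joined by heteroclinic solutions $u_*(\pm t)$.

Choose $\omega\le\varepsilon$ so small that $\int\dot u_*e^{i\omega t}dt\ne0$. Then choose $\hat g>0$ with

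$$\hat g\int\dot u_*^2\,dt<2\Big|\int\dot u_*e^{i\omega t}dt\Big|.$$

Both Melnikov functions have simple zeros. By Melnikov's theorem [17], for small $F$ the hyperbolic periodic states $U^-$ near $0$ and $U^+$ near $1$ satisfy (a). Condition (b) follows from $V''(0)\ne V''(1)$.

To verify (c), note that the symbol of $L+f'(1)$ has modulus at least 2. The contraction principle therefore applies to $U^+-1$ in the norm $\sum|y_n|(c_1/F)^{|n|}$, where $c_1\le\frac12$ is a small absolute constant. Hence $U^+$ is analytic in the strip

$$|\operatorname{Im}t|<\sigma_*=\omega^{-1}\ln(c_1/F).$$

Suppose that $U^-$ were analytic in this strip as well. There $|h|\le1$. Let $M_n$ be the maximum of $|U^-|$ for $|\operatorname{Im}t|\le\sigma_*-1-2^{-n}$. Equation (1.1) and Cauchy's estimates give

$$M_n^5\le C(1+4^nM_{n+1}),$$

with an absolute constant $C$. If $M_0$ exceeded a large absolute constant, induction would give $M_n\ge2^nM_0$, although the sequence $M_n$ is bounded. Thus $M_0\le C$, and the first harmonic satisfies

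$$|U^-_1|\le Ce^{-\omega(\sigma_*-2)}\le C'F,$$

with $C'$ absolute. On the other hand, $|U_1^-|/F\to1/(4\varepsilon+\omega^2)\ge1/(5\varepsilon)$ as $F\to0$. This is a contradiction when $\varepsilon<1/(5C')$ and $F$ is small. Hence (c) holds.

## 5. CONCLUSIONS

The harmonic balance scheme of [1] has been justified for confining polynomial potentials and all subharmonic orders up to $\exp(cN^4)$. In this range, it produces no solutions with large residuals and reproduces sufficiently non-degenerate states with exponential accuracy. Their stability follows from two determinants, without any sorting of eigenvalues.

Equivalently, a truncation number of order $(\ln m)^{1/4}$ is sufficient, and the example of Section 4.4 shows that this rate cannot be lowered in the class (1.1). The restriction is caused by the discontinuity of the truncation: with a smooth taper, one truncation number serves all orders.

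The constants have not been evaluated numerically. Theorem 1 covers the Duffing oscillator studied in [1], whereas the conditions of Theorem 2 have been verified only for the triple-well example.

## APPENDIX A. A filter localized in frequency and time

Let $j_*$ have a smooth even Fourier transform with values in $[0,1]$, equal to 1 on $[-3/8,3/8]$ and supported in $[-1/2,1/2]$. Define $J$ by the kernel

$$j(t)=Kj_*(Kt)\Big(\frac{\sin2t}{2t}\Big)^{n},\qquad n=\lfloor K/16\rfloor.$$

The last factor is the Fourier transform of a probability measure on $[-K/8,K/8]$, which gives the stated symbol. It is at most $2^{-n}$ in modulus for $|t|\ge1$. The restrictions of $j$ to $|t|\le1$ and $|t|>1$ define $J_0$ and $J_1$.

To prove (2.3), take $t=0$. For each integer $l\ge1$, there is a cut-off function $\phi$ supported in $[-2,2]$ and equal to 1 on $[-1,1]$, with $|\phi^{(i)}|\le(Cl)^i$ for $i\le l$ [12]. Cauchy's estimates give $|(\phi y^a)^{(l)}|\le A(Cl)^l$. The Fourier transform of $\phi y^a$ is therefore at most $CA(Cl/|\xi|)^l$.

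Taking $l=\lfloor cK\rfloor$ with small $c$ gives $|(1-J)(\phi y^a)|\le CAe^{-\sigma K}$. The same bound holds for $J_1(\phi y^a)$, and hence for $(1-J_0)y^a(0)$.

For the other part of $y$,

$$(1-J_0)y^b(0)=\int_{-1}^1j(\tau)\big(y^b(0)-y^b(-\tau)\big)d\tau+y^b(0)\int_{|\tau|>1}j.$$

This yields (2.3) with $k(\tau)=\int_{|\tau|\le|\tau'|\le1}|j(\tau')|\,d\tau'$.

## APPENDIX B. Estimates for the sharp frequency projection

Let $Q_+$ be the projection onto $\xi>K$. By the theorem of M. Riesz [11], it is bounded in $L^p$ and $L^{p_0}$ on the circle, uniformly in $K$ and $m$. Away from the origin, its kernel is bounded by $C/\operatorname{dist}(t,m\mathbb Z)$.

To estimate $Q_+y$ on $I_\ell$, apply the theorem of Riesz to the part of $y$ on $I_{\min(2\ell,m)}$. Divide the rest of the circle into dyadic zones. Their pointwise contribution on $I_\ell$ is at most

$$C\sum_{n\ge0}(2^n\ell/R)^{-\delta}\|y\|_*\le C\delta^{-1}(\ell/R)^{-\delta}\|y\|_*.$$

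The projection onto $\xi<-K$ is treated in the same way. This proves (2.5) and

$$\|Q_+y\|_*\le C\delta^{-1}\|y\|_*.\tag{B1}$$

To prove the Lemma, put $z_1=z+K^{-2}\ddot z$. This function is obtained from $y_0$ by the symbol $\min\{0,1-\xi^2/K^2\}$, smoothly cut off beyond $PK$. The symbol is continuous and its derivative has bounded variation, so the kernel is $O(K(1+K|t|)^{-2})$. Since $1/p_0<1$, it follows that $\|z_1\|_*\le C\|y_0\|_*$.

Write $z-z_1=z_++\bar z_+$, where $z_+=Q_+z_+$, and put $b=q/K^2$. The product $\bar z_+Jb$ has no frequencies above $K$. The equation $\ddot z=Q(qz+y_1)$ therefore gives

$$Q_+\big((1+b)z_+\big)=Q_+y,\qquad y=-bz_1-K^{-2}y_1-\bar z_+(1-J)b.\tag{B2}$$

By the Lipschitz bound on $q$, we have $\|(1-J)b\|\le CK^{-3}$.

Let $l_\xi$ be the harmonics of the real function $\ln(1+b)$, and put

$$\Omega=\exp\Big(\tfrac12l_0+\sum_{\xi>0}l_\xi e^{i\xi t}\Big).$$

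Then $|\Omega|^2=1+b$, and $\Omega^{\pm1}$ contain only non-negative frequencies. By (B2), the spectrum of $\Omega z_+-y/\bar\Omega$ lies in $\xi\le K$, while that of $\Omega z_+$ lies in $\xi>K$. Hence $\Omega z_+=Q_+(y/\bar\Omega)$.

Since $|\Omega|$ is close to 1, estimate (B1) gives

$$\|z_+\|_*\le C\Lambda^{-1}K^3\big(K^{-2}\|y_0\|_*+K^{-2}\|y_1\|_*+K^{-3}\|z_+\|_*\big).$$

For large $\Lambda$, the last term is absorbed. Adding the bound for $z_1$ proves (2.6).
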